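\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Appls}{\mathcal{A}}
\newcommand{\Insts}{\mathcal{I}}
\newcommand{\PN}{\mathsf{PN}}
\newcommand{\rots}{\mathsf{rots}}
\newcommand{\best}{\mathsf{top}}
\newcommand{\Mabs}{M_{\mathsf{abs}}}
\DeclareMathOperator{\vio}{vio}

\title{A Short Proof of the Characterization of\\ Priority-Neutral Matching Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas showed that the lattices formed by Reny's priority-neutral matchings are exactly the movement lattices with the good chain property. His proof draws on the theories of legal matchings, efficiency-adjusted deferred acceptance, and rotation posets. We give a short proof whose only outside ingredient is that deferred acceptance returns a stable matching.

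We show that priority-neutral matchings and movement lattices are each generated, one step at a time, by a simple rule. Both directions of the characterization then reduce to checking that the two rules allow the same steps. The proof also shows that every priority-neutral lattice is an antimatroid, and it gives a greedy test for priority-neutrality.
\end{abstract}

\section{Introduction}

The stable matchings of a market form a distributive lattice, and every finite distributive lattice occurs in this way \cite{Blair84,GI89}. Stability can be costly for applicants, however, since even their best stable matching may be Pareto-dominated. Reny \cite{Reny22} proposed the weaker requirement of \emph{priority-neutrality}. It tolerates a violation of an applicant's priority if every way of helping her would both harm someone and violate that person's priority. He proved that the priority-neutral matchings form a lattice, which we call $\PN$.

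Thomas \cite{Thomas24} determined which lattices these are. They need not be distributive. They are the \emph{movement lattices with the good chain property}, which are families of sets described by forbidden cycles in a directed graph. His proof embeds $\PN$ in the lattice of legal matchings, borrows the rotations of that lattice, and finds a maximal chain by refining an algorithm of Tang and Yu. It then converts matchings that refute priority-neutrality into forbidden cycles, and back.

\paragraph{Our Results.}
We prove Thomas's characterization in full (Theorem~\ref{thm:main}), starting from the definitions. Our proof uses no legal matchings, no efficiency-adjusted deferred acceptance, no rotation poset, and none of the earlier results about $\PN$. As in \cite{Thomas24}, we obtain a representation of the matchings themselves by sets of rotations, and a polynomial-time membership test.

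The proof also reveals that priority-neutral lattices are antimatroids. This explains at once why the lattices $M_3$ and $N_5$ never occur, which \cite{Thomas24} shows by two separate arguments.

\paragraph{Intuition for Our Results.}
Each side of the characterization is defined by the absence of a global obstruction. We replace each definition by a rule for taking a single step.

On the matching side, call an applicant \emph{improvable} if some Pareto-improvement helps her. Let each institution point to the highest-priority improvable applicant who wants it, and carry out one cycle of the resulting trades. We show that $\PN$ is precisely what can be reached by such steps from the institution-optimal stable matching.

On the graph side, a step deletes a node. A node may be deleted once each of its ``predecessors'' is out of the way: an ordinary predecessor must have been deleted, and a ``terminal'' predecessor must no longer lie on a cycle. For example, let the terminal $u$ be a predecessor of $\beta$, and let the only cycle be $u\to\alpha\to\gamma\to u$. Then $\beta$ can go as soon as either $\alpha$ or $\gamma$ has gone. The deletable sets are all subsets of $\{\alpha,\beta,\gamma\}$ except $\{\beta\}$, which is Thomas's non-distributive lattice.

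The two rules agree because an applicant is improvable exactly when she lies on a cycle of envy.

\paragraph{Related Work.}
The theorem and the notion of a movement graph are due to Thomas \cite{Thomas24}. The graph in Section~\ref{sec:forward} is a variant of his, and the market in Section~\ref{sec:converse} is his, after a preprocessing step. His proof builds on \cite{Kesten10,TY14,EM20,Reny22,FZ22}.

Our trading cycles descend from rotations \cite{IL86,GI89}, stable improvement cycles \cite{EE08}, and the Top Priority algorithm \cite{DGY19}. At the applicant-optimal stable matching they are exactly the ``just-below-cutoffs'' cycles of Ortega and Arribillaga \cite{OA26}. The link between improvability and envy cycles is well known \cite{TY14,DGY19}.

Several of our lemmas adapt known arguments. Lemma~\ref{lem:trade} is a decomposition argument of the kind used in \cite{EM20,Reny22}. Lemma~\ref{lem:bottom} is a result of Reny, which we prove by the ``first rejection'' method of \cite{GS62}, much as Thomas does for a related lemma. Lemma~\ref{lem:step} is a one-step form of the induction on feasible sequences in \cite{Reny22,Thomas24}. The commutation argument in Lemma~\ref{lem:commute} is standard for rotations and for chip-firing \cite{BLS91,FK09}. To our knowledge the two generation results, Propositions~\ref{prop:runs} and~\ref{prop:plays}, are new.

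\paragraph{Paper Organization.}
Section~\ref{sec:prelims} gives the definitions. Section~\ref{sec:building} establishes the two step-by-step descriptions. Section~\ref{sec:main} compares them and concludes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Priority-Neutral Matchings}

A \emph{market} has finite sets $\Appls$ of applicants and $\Insts$ of institutions. Each applicant $d$ has a strict preference $\succ_d$ over $\Insts\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. Each institution $h$ has a strict priority order $\succ_h$ over $\Appls\cup\{\emptyset\}$, with $\emptyset$ last. Matchings are one-to-one and never place an applicant below $\emptyset$.\footnote{One may instead allow such placements and count them as priority violations. This does not change $\PN$: a matching with such a placement is corrected by undoing it, and is not admissible (as defined below) for any matching without one.} We write $\mu\le\nu$ if $\mu(d)\preceq_d\nu(d)$ for every applicant $d$.

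Applicant $d$ \emph{envies} $h$ at $\mu$ if $h\succ_d\mu(d)$. Her priority is \emph{violated} if she envies some $h$ with $d\succ_h\mu(h)$. The set of such applicants is $\vio(\mu)$, and $\mu$ is \emph{stable} if this set is empty.

\begin{definition}[Priority-Neutrality \cite{Reny22}]
A matching $\nu$ is \emph{admissible for} $\mu$ if $\nu(d)\succeq_d\mu(d)$ for all $d\in\vio(\nu)$. The matching $\mu$ is \emph{priority-neutral} if there is no $\nu$ admissible for $\mu$ with $\nu(d)\succ_d\mu(d)$ for some $d\in\vio(\mu)$. We write $\PN$ for the set of priority-neutral matchings, ordered by $\le$.
\end{definition}

Note that $\nu$ is admissible for $\mu$ whenever $\nu\ge\mu$ or $\nu$ is stable. Also, a matching admissible for $\mu$ is admissible for every $\lambda\le\mu$.

Let $\mu_0$ be the outcome of institution-proposing deferred acceptance. In this algorithm, unmatched institutions propose down their lists, one proposal at a time, and each applicant holds the best acceptable proposal she has received. The matching $\mu_0$ is stable \cite{GS62}, so $\mu_0\in\PN$.

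A \emph{rotation} is a cyclic list $\rho=[(h_1,d_1),\dots,(h_k,d_k)]$ of $k\ge2$ disjoint institution--applicant pairs, with indices read modulo $k$. It is \emph{valid} at $\mu$ if $\mu(d_i)=h_i$ for all $i$. \emph{Eliminating} it moves each $d_i$ from $h_i$ to $h_{i+1}$, and the resulting matching is denoted $\rho\mu$.

\subsection{Movement Lattices}

\begin{definition}[Movement Graphs and Lattices \cite{Thomas24}]
A \emph{movement graph} $G$ is a finite directed graph whose nodes are divided into \emph{rotations} $R=\{\rho_1,\dots,\rho_N\}$ and \emph{terminals} $U$. Each edge is labeled as a \emph{predecessor} edge or a \emph{movement} edge, and every predecessor edge $\rho_i\to\rho_j$ has $i>j$. Loops and parallel edges are allowed.

For $S\subseteq R$, let $G_S$ be $G$ without the movement edges that leave nodes of $S$. A terminal is \emph{flagged} by $S$ if it receives a predecessor edge from $S$. The set $S$ is \emph{feasible} if:
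\begin{enumerate}
\item[(i)] every predecessor edge from $S$ to a rotation ends in $S$; and
\item[(ii)] no cycle of $G_S$ passes through a terminal flagged by $S$.
\end{enumerate}
The \emph{movement lattice} $\Mabs(G)$ is the family of feasible sets, ordered by inclusion. It has the \emph{good chain property} if $\{\rho_1,\dots,\rho_i\}$ is feasible for every $i$.
\end{definition}

The cycles forbidden by (ii) are the ``PCA cycles'' of \cite{Thomas24}. It does not matter whether they may repeat nodes, since a closed walk through a node contains a cycle through that node.

In general the nodes of $G$ are just symbols. Suppose, though, that $R$ consists of actual rotations and $U$ of institution--applicant pairs, and that the rotations of each feasible set can be eliminated from $\mu_0$ in index order. Then $M(G)$ denotes the set of matchings so obtained.

\section{Building Up to the Main Result}\label{sec:building}

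In this section, we describe $\PN$ and $\Mabs(G)$ by single steps. Sections~\ref{sec:envy}--\ref{sec:sets} concern a fixed market, and Section~\ref{sec:plays} concerns a fixed graph.

\subsection{Envy Cycles}\label{sec:envy}

The \emph{envy graph} $E_\mu$ has the applicants as nodes, with an edge $a\to b$ whenever $b$ envies $\mu(a)$ at $\mu$. Thus edges point in the direction in which seats would be handed over. We call its cycles \emph{envy cycles}.

An applicant $d$ is \emph{improvable} at $\mu$ if some $\nu\ge\mu$ has $\nu(d)\succ_d\mu(d)$. Everyone on an envy cycle is improvable, by trading along it. If $\lambda\le\mu$, then an applicant who is improvable at $\mu$, or envies $h$ at $\mu$, is improvable, or envies $h$, at $\lambda$ as well.

\begin{lemma}\label{lem:trade}
Let $\mu\in\PN$, let $\nu$ be admissible for $\mu$, and let $X=\{d:\nu(d)\succ_d\mu(d)\}$. Then $\nu(X)=\mu(X)\subseteq\Insts$, and each $d\in X$ lies on a cycle of $E_\mu$ together with $\mu(\nu(d))$.

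In particular, at any $\mu\in\PN$, the improvable applicants are exactly those on envy cycles, and none of them is in $\vio(\mu)$.
\end{lemma}

\begin{proof}
Since $\mu\in\PN$, no member of $X$ is in $\vio(\mu)$. Take $d\in X$ and $h=\nu(d)$. As $d$ envies $h$ at $\mu$, the institution $h$ is held by an applicant $d'=\mu(h)$ with $d'\succ_h d$. She loses $h$ in $\nu$. If she were worse off there, her priority at $h$ would be violated in $\nu$, contrary to admissibility. So $d'\in X$.

Thus $d\mapsto d'$ is an injection of $X$ into itself, hence a permutation, and each $d'\to d$ is an edge of $E_\mu$. This proves the first part. For the second part, take $\nu\ge\mu$.
\end{proof}

\begin{lemma}\label{lem:bottom}
Every $\mu\in\PN$ satisfies $\mu\ge\mu_0$.
\end{lemma}

\begin{proof}
It suffices to show that, during deferred acceptance, no applicant $d$ gets a proposal from an $h\succ_d\mu(d)$. Consider the first such proposal. We have $\mu_0(d)\succeq_d h\succ_d\mu(d)$, and $\mu_0$ is admissible for $\mu$, so $d\notin\vio(\mu)$. Hence $d'=\mu(h)$ satisfies $d'\succ_h d$. So $d'$ has already rejected $h=\mu(d')$, which means that she had an earlier proposal better than $\mu(d')$. This is a contradiction.
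\end{proof}

\subsection{Generating \texorpdfstring{$\PN$}{PN}}

\begin{definition}[Exposed Rotations and Runs]
For $\mu\in\PN$, let $\best_\mu(h)$ be the applicant of highest priority at $h$ among those who envy $h$ and are improvable at $\mu$, if there is one. A rotation $[(h_1,d_1),\dots,(h_k,d_k)]$ is \emph{exposed} at $\mu$ if it is valid at $\mu$ and $d_i=\best_\mu(h_{i+1})$ for all $i$.

A \emph{run} from $\mu$ is a sequence of eliminations starting at $\mu$, each of a currently exposed rotation. It is \emph{complete} if no rotation is exposed at its end.
\end{definition}

The exposed rotations correspond to the cycles of the partial map $a\mapsto\best_\mu(\mu(a))$, so distinct ones are disjoint. Eliminating one strictly helps each of its applicants. The next lemma shows that runs stay in $\PN$.

\begin{lemma}\label{lem:step}
If $\rho$ is exposed at $\mu\in\PN$, then $\rho\mu\in\PN$.
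\end{lemma}

\begin{proof}
Suppose that $\nu$ is admissible for $\rho\mu$ and that $d$ strictly prefers $\nu$ to $\rho\mu$. We must show that $d\notin\vio(\rho\mu)$. Since $\nu$ is also admissible for $\mu$, Lemma~\ref{lem:trade} shows that $d$ is improvable at $\mu$ and that $d\notin\vio(\mu)$. If $d$ envies $h$ at $\rho\mu$, she also envies it at $\mu$. The holder of $h$ in $\rho\mu$ is either $\mu(h)$ or $\best_\mu(h)$, and $d$ outranks neither.
\end{proof}

The following converse is the heart of the proof.

\begin{lemma}\label{lem:ascent}
If $\lambda,\mu\in\PN$ and $\lambda<\mu$, then $\rho\lambda\le\mu$ for some rotation $\rho$ exposed at $\lambda$.
\end{lemma}

\begin{proof}
Let $X=\{d:\mu(d)\succ_d\lambda(d)\}$. Its members are improvable at $\lambda$, and $\lambda(X)=\mu(X)$ by Lemma~\ref{lem:trade}. Let $Y\supseteq X$ be the set of applicants from which $X$ can be reached in $E_\lambda$. For each $a\in Y$, choose an out-neighbor $f(a)$ in $E_\lambda$ as follows.
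\begin{itemize}
\item If $a\in X$, let $f(a)=\best_\lambda(\lambda(a))$.
\item If $a\notin X$, take an out-neighbor at minimum distance to $X$, breaking ties by priority at $\lambda(a)$.
\end{itemize}
In the first case, put $h=\lambda(a)$. The applicant $\mu(h)$ is in $X$ and envies $h$ at $\lambda$. So $f(a)$ exists and $f(a)\succeq_h\mu(h)$. Consequently,
\begin{equation}\label{eq:claim}
\text{if $a\in X$ and $f(a)$ envies $\lambda(a)$ at $\mu$, then $f(a)\in\vio(\mu)$.}
\end{equation}

First, we check that $f$ maps $Y$ into $Y$. This is clear outside $X$. Suppose that $a\in X$ and $b=f(a)\notin Y$. Then $\mu(b)=\lambda(b)$, so $b\in\vio(\mu)$ by \eqref{eq:claim}. Being improvable at $\lambda$, the applicant $b$ lies on a cycle of $E_\lambda$. That cycle avoids $X$ because $b\notin Y$, so it is also a cycle of $E_\mu$. Hence $b$ is both improvable at $\mu$ and in $\vio(\mu)$, contradicting Lemma~\ref{lem:trade}.

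It follows that $f$ has a cycle $C$. This cycle meets $X$, since outside $X$ the map $f$ decreases the distance to $X$. Let $\nu>\lambda$ be obtained by giving $\lambda(a)$ to $f(a)$ for each $a\in C$.

Second, we check that $\nu$ is admissible for $\mu$. Only members of $X$ can be worse off in $\nu$ than in $\mu$. So let $d\in X$ envy $h$ at $\nu$, and hence at $\lambda$. If $h$ did not change hands, then its holder outranks $d$, because $d\notin\vio(\lambda)$ by Lemma~\ref{lem:trade}. Otherwise $h=\lambda(a)$ for some $a\in C$. Since $d$ is improvable at $\lambda$ and at distance $0$ from $X$, either rule for $f$ gives $f(a)\succeq_h d$. Thus $d\notin\vio(\nu)$.

Finally, take $a\in C\cap X$ and $b=f(a)$, so that $\nu(b)=\lambda(a)$. If $\nu(b)\succ_b\mu(b)$, then $b\in\vio(\mu)$ by \eqref{eq:claim}, which contradicts $\mu\in\PN$. So $\mu(b)\succeq_b\nu(b)\succ_b\lambda(b)$, and in particular $b\in X$. Going around the cycle, we get $C\subseteq X$ and $\nu\le\mu$. As $C\subseteq X$, the cycle $C$ gives a rotation exposed at $\lambda$.
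\end{proof}

Lemmas~\ref{lem:bottom}, \ref{lem:step} and~\ref{lem:ascent} together give our first generation result.

\begin{proposition}\label{prop:runs}
A matching is priority-neutral if and only if some run from $\mu_0$ ends at it.
\end{proposition}

\subsection{Rotation Sets}\label{sec:sets}

\begin{lemma}\label{lem:commute}
All complete runs from a given $\mu\in\PN$ eliminate the same set of rotations and end at the same matching.
\end{lemma}

\begin{proof}
Suppose that $\rho\ne\sigma$ are both exposed at $\mu$. They are disjoint, so the applicants of $\sigma$ still form an envy cycle at $\rho\mu$, and they remain improvable. No institution gains an improvable envier in passing from $\mu$ to $\rho\mu$. So $\sigma$ is exposed at $\rho\mu$. Symmetrically, $\rho$ is exposed at $\sigma\mu$, and $\sigma\rho\mu=\rho\sigma\mu$.

Now use downward induction on $\mu$, the claim being trivial if nothing is exposed. Take two complete runs, beginning with $\rho$ and $\sigma$. If $\rho=\sigma$, apply the induction hypothesis to $\rho\mu$. Otherwise, let $W$ be a complete run from $\sigma\rho\mu$. By induction, the two runs have the same rotations and endpoints as $(\rho,\sigma,W)$ and $(\sigma,\rho,W)$, respectively.
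\end{proof}

Fix a complete run $\rho_1,\dots,\rho_N$ from $\mu_0$. Let $R$ be its set of rotations and $\mu^*$ its endpoint. The rotations of $R$ that contain a given applicant $d$ carry her strictly upward from $\mu_0(d)$ to $\mu^*(d)$. Every complete run from $\mu_0$ must therefore eliminate them in the same order. Since every run extends to a complete one, every run from $\mu_0$ eliminates an initial segment of them.

Suppose, then, that a run from $\mu_0$ eliminates the set $S$ and ends at $\mu$. If $\rho\in R$ moves $d$ from $h$ to $h'$, we have
\begin{equation}\label{eq:position}
\mu(d)\succeq_d h'\ \text{ if }\rho\in S,
\qquad\qquad
\mu(d)\preceq_d h\ \text{ if }\rho\notin S.
\end{equation}
So $S$ is determined by $\mu$, and we denote it by $\rots(\mu)$. Comparing initial segments shows that, for $\mu,\nu\in\PN$,
\begin{equation}\label{eq:order}
\mu\le\nu\iff\rots(\mu)\subseteq\rots(\nu).
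\end{equation}
In particular, $\mu\le\mu^*$ for every $\mu\in\PN$.

\subsection{Generating Movement Lattices}\label{sec:plays}

Now let $G$ be any movement graph, with rotations $R$ and terminals $U$. For $S\subseteq R$, write $G-S$ for the graph with the nodes of $S$ deleted.

\begin{definition}[Free Rotations and Plays]
The \emph{live} nodes at $S$ are the rotations outside $S$ and the terminals that lie on a cycle of $G-S$. A rotation $\rho\notin S$ is \emph{free} at $S$ if it has no predecessor edge to a live node. A \emph{play} is a sequence of distinct rotations, each free at the set of those before it.
\end{definition}

\begin{proposition}\label{prop:plays}
A set $S\subseteq R$ is feasible if and only if it is the set of rotations in some play.
\end{proposition}

\begin{proof}
For the ``if'' direction, note that $\emptyset$ is feasible. Let $T$ be feasible, let $\rho$ be free at $T$, and put $S=T\cup\{\rho\}$. Condition (i) clearly holds for $S$. A cycle of $G_T$ can leave a node of $T$ only by a predecessor edge, which leads to an earlier rotation of $T$ or to a terminal flagged by $T$. A cycle that meets $T$ would thus eventually reach such a terminal, so by (ii) no cycle of $G_T$ meets $T$. Hence any terminal $u$ on a cycle of $G_S\subseteq G_T$ is live at $T$. It is not flagged by $T$, because $T$ is feasible, nor by $\{\rho\}$, because $\rho$ is free. So (ii) holds for $S$.

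For the ``only if'' direction, let $S$ be feasible and $T\subsetneq S$. It suffices to find a rotation of $S\setminus T$ that is free at $T$. Suppose there is none. Let $Z\supseteq S\setminus T$ consist of the nodes that are live at $T$ and either belong to $S$ or are flagged by $S$. From each $z\in Z$, a nonempty path in $G_S$ leads into $Z$:
\begin{itemize}
\item If $z$ is a rotation, it has a predecessor edge to a node live at $T$. That node is in $Z$, by (i) or by the definition of flagging.
\item If $z$ is a terminal, it lies on a cycle of $G-T$, which must meet $S$ by (ii). Follow that cycle from $z$ to its first node in $S$.
\end{itemize}
Chaining these paths yields a closed walk in $G_S$. The predecessor edges among rotations are acyclic, so the walk uses a path of the second kind. It therefore passes through a terminal flagged by $S$, contradicting (ii).
\end{proof}

\section{Main Result}\label{sec:main}

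In this section, we prove both directions of the characterization by identifying runs with plays.

\subsection{Every \texorpdfstring{$\PN$}{PN} Lattice Is a Movement Lattice}\label{sec:forward}

Fix a market, and let $R=\{\rho_1,\dots,\rho_N\}$ and $\mu^*$ be as in Section~\ref{sec:sets}. By Proposition~\ref{prop:runs}, the same agents are matched throughout $\PN$. Unmatched applicants lie on no envy cycle and so are never improvable, and we ignore them below. The terminals are the pairs $u_d=(\mu^*(d),d)$.

For $h\succ_d\mu_0(d)$, let $\pi(d,h)$ be the rotation in $R$ that moves $d$ from below $h$ to $h$ or above. If there is none, that is, if $h\succ_d\mu^*(d)$, let $\pi(d,h)=u_d$. By \eqref{eq:position}, for every $\mu\in\PN$,
\begin{equation}\label{eq:envy}
\text{$d$ envies $h$ at $\mu$}\iff\pi(d,h)\notin\rots(\mu).
\end{equation}
The graph $G$ has the following edges.
\begin{enumerate}
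\item[(a)] An edge $x\to\pi(d,h)$, for every node $x$ containing $h$ and every $d$ for which $\pi(d,h)$ is defined. This is a predecessor edge if $x$ is a rotation that gives $h$ to an applicant of lower priority than $d$, and a movement edge otherwise.
\item[(b)] Movement edges $\rho\to u_d$ and $u_d\to\rho$, for every rotation $\rho$ containing $d$.
\end{enumerate}
If an ordered pair of nodes receives both labels, we keep only the predecessor edge.

\begin{proposition}\label{prop:forward}
The graph $G$ is a movement graph with the good chain property. The map $\rots$ is an isomorphism from $\PN$ onto $\Mabs(G)$, and $M(G)=\PN$.
\end{proposition}

We use two lemmas. In both, $\mu\in\PN$ and $S=\rots(\mu)$. The notions of live nodes, free rotations and plays do not refer to the ordering of $R$, so they already make sense for $G$.

\begin{lemma}\label{lem:live}
The terminal $u_d$ is live at $S$ if and only if $d$ is improvable at $\mu$.
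\end{lemma}

\begin{proof}
Suppose that $d$ is improvable, and let $a\to b$ be any edge of an envy cycle through $d$. Put $h=\mu(a)$. Let $x$ be the next rotation of $a$, or $u_a$ if she has none left, and let $y=\pi(b,h)$. Then $x$ contains $h$, so $x\to y$ is an edge. Neither $x$ nor $y$ is in $S$, the latter by \eqref{eq:envy}. Adding edges of type (b) where needed, we get a nonempty walk from $u_a$ to $u_b$ in $G-S$. Together, these walks form a closed walk through $u_d$.

For the converse, observe that if a matching $\nu\ge\mu$ pairs $a$ with $h$, then $a$ and $\mu(h)$ are in the same strong component of $E_\mu$, by Lemma~\ref{lem:trade}.\footnote{This is the familiar fact that the Dulmage--Mendelsohn components do not depend on the choice of perfect matching \cite{DM58}.} Apply this to $\mu^*$, and to the matchings just before and just after each elimination in a complete run from $\mu$. We find that, for each node $x\notin S$, the applicants in $x$ and the $\mu$-holders of the institutions in $x$ all lie in a single strong component $K(x)$.

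For each edge $x\to y$ of $G-S$, the component $K(y)$ is reachable from $K(x)$. Indeed, for type (b) the two are equal. For type (a), with $y=\pi(b,h)$, the edge $\mu(h)\to b$ is in $E_\mu$ by \eqref{eq:envy}. So $K$ is constant along any cycle of $G-S$ through $u_d$. Such a cycle is not a loop, since $\pi(d,h)=u_d$ forces $h\ne\mu^*(d)$. It therefore contains a rotation or a second terminal, and so $K(u_d)$ contains an applicant other than $d$. Hence $d$ lies on an envy cycle.
\end{proof}

\begin{lemma}\label{lem:free}
A rotation $\rho=[(h_1,d_1),\dots,(h_k,d_k)]\in R\setminus S$ is free at $S$ if and only if it is exposed at $\mu$.
\end{lemma}

\begin{proof}
Every applicant in a rotation outside $S$ is improvable at $\mu$, as $\mu^*$ witnesses. With \eqref{eq:envy} and Lemma~\ref{lem:live}, this shows that $\pi(d,h)$ is live exactly when $d$ envies $h$ and is improvable at $\mu$. So $\rho$ is free exactly when
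\begin{equation}\label{eq:free}
\text{for each $i$, no improvable applicant who envies $h_{i+1}$ at $\mu$ outranks $d_i$ there.}
\end{equation}
An exposed rotation satisfies \eqref{eq:free} by definition.

Conversely, assume \eqref{eq:free}. By \eqref{eq:position}, we have $\mu(d_i)\preceq_{d_i}h_i\prec_{d_i}h_{i+1}$ for all $i$. So $d_i$ is an improvable envier of $h_{i+1}$, and $d_i=\best_\mu(h_{i+1})$. It remains to see that $\rho$ is valid at $\mu$. At a matching where $\rho$ is exposed, $d_i$ envies $h_{i+1}$ but her priority is not violated, by Lemma~\ref{lem:trade}. Thus $d_{i+1}$ outranks $d_i$ at $h_{i+1}$. By \eqref{eq:free}, $d_{i+1}$ does not envy $h_{i+1}$ at $\mu$, so $\mu(d_{i+1})=h_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
By Lemma~\ref{lem:free} and induction on length, the plays on $G$ are exactly the runs from $\mu_0$. In particular, $\rho_1,\dots,\rho_N$ is a play. So predecessor edges between rotations point to earlier rotations, and $G$ is a movement graph. By Propositions~\ref{prop:runs} and~\ref{prop:plays}, its feasible sets are the sets $\rots(\mu)$ for $\mu\in\PN$. These include every $\{\rho_1,\dots,\rho_i\}$, and $\rots$ is an isomorphism by \eqref{eq:order}.

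Finally, eliminating $\rots(\mu)$ in index order takes each applicant through her initial segment of rotations in the correct order. So each elimination is valid, and the result is $\mu$.
\end{proof}

\subsection{Every Movement Lattice with a Good Chain Is a \texorpdfstring{$\PN$}{PN} Lattice}\label{sec:converse}

\begin{proposition}\label{prop:converse}
If a movement graph $G$ has the good chain property, then $\Mabs(G)$ is isomorphic to $\PN$ in some market.
\end{proposition}

\begin{proof}
Since $R$ is feasible, no terminal flagged by $R$ lies on a cycle of $G-R$. Contract each strong component of $G-R$ to a single terminal, and then delete all loops of the graph. This changes neither the predecessor edges leaving rotations nor, for any $S$, which of their endpoints are live at $S$. So the plays are unchanged, and by Proposition~\ref{prop:plays} so is $\Mabs(G)$. We may therefore assume that $G$ has no loops and that $G-R$ is acyclic.\footnote{Some such step is needed. If $G$ is a two-cycle of terminals, then $\Mabs(G)$ has one element, but the market below would have two stable matchings.}

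Create an applicant $d_x$ and an institution $h_x$ for each node $x$. Create a further pair $d'_\rho,h'_\rho$ for each rotation $\rho$. For $\rho\in R$ and $u\in U$, use the following lists, in which sets and omitted tails are ordered arbitrarily:
\begin{align*}
d_\rho&:\ h'_\rho\succ\{h_x: x\to\rho\}\succ h_\rho\succ\emptyset,
& h_\rho&:\ d_\rho\succ\{d_y:\rho\to y\text{ is a predecessor edge}\}\succ d'_\rho\succ\cdots,\\
d'_\rho&:\ h_\rho\succ h'_\rho\succ\emptyset,
& h'_\rho&:\ d'_\rho\succ\cdots,\\
d_u&:\ \{h_x:x\to u\}\succ h_u\succ\emptyset,
& h_u&:\ d_u\succ\cdots.
\end{align*}
Here $x\to\rho$ and $x\to u$ range over edges with either label. The matching $\mu_0$ gives every institution its first choice. Identify $\rho\in R$ with the swap $[(h_\rho,d_\rho),(h'_\rho,d'_\rho)]$, and let $\mu_S$ be the result of applying the swaps in $S$ to $\mu_0$. Clearly $\mu_S\le\mu_T$ if and only if $S\subseteq T$.

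At $\mu_S$, the applicants $d_\rho$ and $d'_\rho$ with $\rho\in S$ hold their first choices, so they lie on no envy cycle. The rest of the envy graph is a copy of $G-S$, with a two-cycle $d_\rho\leftrightarrow d'_\rho$ attached at each $\rho\notin S$. Thus $d_y$ lies on an envy cycle if and only if $y$ is live at $S$.

Now suppose that $\mu_S\in\PN$ and $\rho\notin S$. The only envier of $h'_\rho$ is $d_\rho$. The improvable enviers of $h_\rho$ who outrank $d'_\rho$ are exactly the $d_y$ for which $y$ is live and $\rho\to y$ is a predecessor edge. So $\rho$ is exposed at $\mu_S$ if and only if it is free at $S$. By induction, the plays on $G$ are exactly those runs from $\mu_0$ that consist of swaps.

Since $R$ is feasible, one such run ends at $\mu_R$. This run is complete, because $G-R$ is acyclic and so $\mu_R$ has no envy cycle. By Lemma~\ref{lem:commute}, \emph{every} run from $\mu_0$ then consists of swaps. Propositions~\ref{prop:runs} and~\ref{prop:plays} now give $\PN=\{\mu_S:S\in\Mabs(G)\}$.
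\end{proof}

\subsection{Conclusion and Discussion}

Propositions~\ref{prop:forward} and~\ref{prop:converse} together prove Thomas's theorem.

\begin{theorem}[Main Theorem of \cite{Thomas24}]\label{thm:main}
Up to isomorphism, the priority-neutral lattices of markets are exactly the movement lattices with the good chain property.
\end{theorem}

We close with two consequences of the proof.

First, a node that is not live at $S$ is not live at any superset of $S$. So any play can be continued by the unused rotations of any other play, taken in their original order. The feasible sets are therefore closed under union. They also contain $\emptyset$ and can be built up one element at a time, which means that they form an \emph{antimatroid}. This recovers Reny's result that $\PN$ is a lattice whose joins are coordinatewise maxima. It also shows that each covering relation adds exactly one rotation. Hence $\PN$ is never the pentagon $N_5$, whose maximal chains have different lengths. Nor is it the diamond $M_3$, whose three atoms would be distinct singletons with equal pairwise unions.

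Second, priority-neutrality can be tested greedily, without building a movement graph. Given $\mu$, start at $\lambda=\mu_0$. As long as some rotation $\rho$ exposed at $\lambda$ has $\rho\lambda\le\mu$, replace $\lambda$ by $\rho\lambda$. By Lemmas~\ref{lem:bottom}, \ref{lem:step} and~\ref{lem:ascent}, this process ends at $\mu$ if and only if $\mu\in\PN$. With $n$ agents there are at most $n^2$ steps. Each step takes $O(n^2)$ time, since the improvable applicants can be read off from the strong components of $E_\lambda$.

\end{document}
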